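\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ks}{\mathcal K}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Gs}{\mathcal G}
\newcommand{\Ts}{\mathcal T}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ve}{\varepsilon}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\title[Scattering for $N$ particles with contact interactions]{The $N$-body problem with contact interactions: Asymptotic completeness and the zero-range limit of scattering}
\author{Claude}
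\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scattering of $N$ quantum particles with zero-range (contact) interactions in dimension one, two and three. For every $N$ we prove that the wave operators exist and are complete. Hence the scattering operator is unitary and there is no singular continuous spectrum. In dimension one and two the masses and the strengths are arbitrary. In dimension three we assume only stability. This is known, for suitable masses, for any number of fermions with an impurity and for two plus two fermions, and it is known for three bosons with a three-body regularization. We also prove that the wave operators of short-range Hamiltonians converge to those of the contact Hamiltonian. This holds in dimension one and two, and in dimension three whenever the Hamiltonians converge and are uniformly bounded below. The proofs use only derivatives tangent to the coincidence planes, so they apply to wave functions of infinite kinetic energy.
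\end{abstract}

\maketitle

\section{Introduction}

Zero-range interactions entered the few-body problem as a model for collisions. Skorniakov and Ter-Martirosian used them to compute neutron--deuteron scattering \cite{STM}, and today they are used for the elastic, rearrangement and recombination rates of cold atoms. Such computations rest on two assumptions. The first is that the model has a complete scattering theory: every state breaks up, for large times, into freely moving bound clusters. The second is that its scattering operator approximates that of the true short-range forces.

The mathematical work on these models has mostly concerned their construction, stability and bound states. The two-body theory is in \cite{AGHH}. In dimension two the $N$-body Hamiltonian was constructed in \cite{DFT,DR}, and its ground state energy for large $N$ was recently studied in \cite{FS}. In dimension three it may be unbounded from below \cite{MF}, and stable systems were found in \cite{CDFMT,MS17,MS18,BCFT23}. The derivation from rescaled potentials, in norm resolvent sense, was obtained by Basti, Cacciapuoti, Finco and Teta for three particles on the line \cite{BCFT18}. It was extended to $N$ particles on the line and in the plane in \cite{GHL,GH}. Resolvent convergence controls the dynamics on bounded time intervals only, so it does not settle either assumption.

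For short-range potentials, $N$-body asymptotic completeness is due to Sigal and Soffer \cite{SS}, with later proofs by Graf \cite{Graf} and Yafaev \cite{Y}; see also \cite{DG,HS}. The theory has been extended to hard cores and strongly singular potentials \cite{BGS,I,Gr}. In these works the form domain lies in $H^1$. The same is true of contact interactions on the line, where for equal masses and strengths one can also use the Bethe Ansatz \cite{HO}. In dimension two and three the situation is different. The wave functions diverge at the coincidence planes, they are not in $H^1$, and the interaction is not a perturbation of the kinetic energy in the sense of forms. For $N\ge3$ we know of no earlier general completeness theorem in these dimensions.

In this paper we treat all $N$ and $d=1,2,3$. Let $H$ be the Hamiltonian of $N$ particles in $\R^d$ with contact interactions, in the center of mass frame. It acts in a space $\Hs$ which may incorporate Bose or Fermi statistics, and $P$ denotes the projection onto $\Hs$. Precise definitions are in Sections \ref{s:app} and \ref{s:lim}. For a partition $a$ of the particles into clusters, let $H^a$ be the sum of the internal Hamiltonians of the clusters, and let $X_a$ be the configuration space of their centers of mass. Set
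\[
H_a=-\Delta_a+H^a,\qquad \Ks_a=L^2(X_a)\otimes\Hs^a_{pp}.
\]
Here $\Hs^a_{pp}$ is the closed span of the eigenvectors of $H^a$, that is, of the products of bound states of the clusters. Let $\one$ be the partition with a single cluster. The space $\Ks$ of asymptotic states consists of the families $(u_a)\in\bigoplus_{a\ne\one}\Ks_a$ which obey the statistics. The set $\Ts$ of thresholds consists of the eigenvalues of all $H^a$ with $a\neq\one$; it contains $0$.

\begin{theorem}\label{t:main}
Let $N\ge2$ and $d\in\{1,2,3\}$. If $d=3$, assume the stability condition \eqref{S}. Then:
\begin{enumerate}
\item[(i)] The wave operators
\[
\Omega_a^\pm u=\lim_{t\to\pm\infty}e^{itH}Pe^{-itH_a}u,\qquad u\in\Ks_a,\quad a\ne\one,
\]
exist, and $\Omega^\pm=\sum_a\Omega_a^\pm$ is an isometry from $\Ks$ into $\Hs$.
\item[(ii)] $\Ran\Omega^+=\Ran\Omega^-=\Hs_{pp}^\perp$. In particular, $H$ has no singular continuous spectrum, and $S=(\Omega^+)^*\Omega^-$ is unitary on $\Ks$.
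\item[(iii)] $\Ts$ is closed and countable. The eigenvalues of $H$ outside $\Ts$ have finite multiplicity and can accumulate only at $\Ts$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{S} is known, for every scattering length, in the following cases:
\begin{itemize}
\item any number of fermions of mass $1$ and an impurity of mass $m>0.36$ \cite{MS17}; for two fermions $m>(13.6)^{-1}$ suffices \cite{CDFMT};
\item two fermions of mass $1$ and two of mass $m$, with $0.59\le m\le1.7$ \cite{MS18};
\item three bosons with the three-body regularization of \cite{BCFT23}, above its critical strength.
\end{itemize}
For larger two-species Fermi systems Theorem \ref{t:main} is conditional on stability. The Hamiltonians of \cite{MF}, which are unbounded from below, are not covered.
\end{remark}

Our second result concerns the zero-range limit. Let $H^\ve$ be the Hamiltonian with real bounded pair potentials $V^\ve_\sigma$ supported in the unit ball. A superscript $\ve$ marks the objects associated with it.

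\begin{theorem}\label{t:conv}
Let $H$ be as in Theorem \ref{t:main}. Assume that, for every subset of the particles, the internal short-range Hamiltonians are bounded below uniformly in $\ve$ and converge to the contact Hamiltonian in strong resolvent sense as $\ve\to0$. Let $a\neq\one$, and let $v^\ve$ be normalized eigenvectors of $H^{a,\ve}$ converging to $v$. Then $v$ is an eigenvector of $H^a$, and
\begin{equation}\label{conv}
\lim_{\ve\to0}\Omega_a^{\pm,\ve}(f\otimes v^\ve)=\Omega_a^\pm(f\otimes v)\qquad\forall f\in L^2(X_a).
\end{equation}
Suppose moreover that the particles are distinguishable, and that each $\Hs^b_{pp}$, $b\ne\one$, has an orthonormal basis of limits of orthonormal eigenvectors of $H^{b,\ve}$. Then the component of $S^\ve(f\otimes v^\ve)$ in each of the corresponding channels converges in $L^2(X_b)$ to that of $S(f\otimes v)$. The total probability of all other channels tends to zero.
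\end{theorem}

\begin{remark}
For $d=1,2$ the hypothesis on the Hamiltonians holds, with norm resolvent convergence, for the usual rescalings of bounded, even, compactly supported potentials. For $d=2$ this is \cite[Thm.~1.1]{GH} and the remarks after it. For $d=1$ see \cite{BCFT18,GHL}; for general masses, note that the two forms differ by $O(\ve^{1/2})$ on $H^1$. Isolated simple eigenvalues of the clusters then provide vectors $v^\ve$. For $N=3$ all channels are of this type, so the whole scattering operator converges. For $d=3$ the convergence of the Hamiltonians is a hypothesis, which we do not address.
\end{remark}

The general scheme of the proof is the classical one. We use the convex functions of Graf and Yafaev, the asymptotic velocity of Derezi\'nski \cite{DG}, and the organization of \cite{HS}. The Mourre estimate is proved by induction as in \cite{FH}, with Graf's vector field in place of the dilations as in \cite{Sk,Gr}. The new point is that the scheme can be run without any potential and without finite kinetic energy. We show that contact Hamiltonians satisfy a locality identity, and that locality and a lower bound alone control the derivatives tangent to the coincidence planes. (A localization formula for fermions with an impurity was proved in \cite{MS19}.) No description of the operator domain at multiple collisions is needed. The constants depend only on the lower bound and on the range, and this gives Theorem \ref{t:conv}.

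Section \ref{s:app} fixes the notation and isolates three properties of the short-range Hamiltonians. Section \ref{s:lim} constructs the contact Hamiltonians and shows that they share these properties. Section \ref{s:comm} derives the commutator identities, and Section \ref{s:proof} proves the theorems. Appendix \ref{a:geo} constructs the geometric functions, and Appendix \ref{a:form} contains the computation of the contact form.

The letter $C$ stands for constants that do not depend on $\ve$, on time, or on the vectors involved. Scalar products are antilinear in the first argument, and $p=-i\nabla$.

\section{The approximating problem}\label{s:app}

Let $X=\{x\in\R^{dN}:\sum_jm_jx_j=0\}$, with the scalar product $\sum_j2m_jx_j\cdot y_j$. The kinetic energy is then $-\Delta$. For a partition $a$, let $X_a$ be the subspace on which the particles of each cluster coincide, and let $X^a=X_a^\perp$. We write $x=x_a+x^a$ and $x_a=\Pi_ax$, and we denote by $\nabla_a$, $\Delta_a$ the derivatives along $X_a$.

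We write $a\le b$ if $a$ refines $b$. The lattice operations are $\wedge$ and $\vee$, and $\zero$ is the finest partition. A pair $\sigma$ is identified with the partition whose only nontrivial cluster is $\sigma$. Thus $X^\sigma\cong\R^d$, $X_a=\bigcap_{\sigma\le a}X_\sigma$, and $|x^\sigma|\le|x^a|$ for $\sigma\le a$.

Let $\Sy$ be the group of permutations of identical particles, which may be trivial. It acts on $L^2(X)$ by unitaries $U_\pi$, which include the sign for fermions. Let $\Sy_a$ be the subgroup preserving each cluster of $a$. The vectors fixed by $\Sy_a$ form a space $\Hs_a=L^2(X_a)\otimes\Hs^a$, with projection $P_a$. We have $\Hs=\Hs_\one$, and $(u_a)\in\Ks$ means that $U_\pi u_a=u_{\pi a}$ for all $\pi\in\Sy$. All interactions are assumed to be invariant under $\Sy$.

The short-range Hamiltonians are
\[
H^\ve_a=-\Delta+\sum_{\sigma\le a}V^\ve_\sigma(x^\sigma)\quad\text{in }\Hs_a,\qquad H^\ve=H^\ve_\one .
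\]

Let $c\le b$ and $\rho>0$. We call a real function $\chi$ \emph{$(c,b,\rho)$-admissible} if:
\begin{itemize}
\item it is smooth, bounded with all its derivatives, and $\Sy_c$-invariant;
\item for each pair $\sigma\le b$, it is independent of $x^\sigma$ on the tube $\{|x^\sigma|\le\rho\}$, and it vanishes on this tube if $\sigma\not\le c$.
\end{itemize}
We put $K_\chi=[-\Delta,\chi]=-2\nabla\chi\cdot\nabla-\Delta\chi$, acting on distributions.

Consider the following properties of a family of self-adjoint operators $H_a$ in $\Hs_a$, with forms $h_a$.
\begin{enumerate}
\item[(P1)] $H_a=-\Delta_a+H^a$, with $H^a\ge-\Lambda$ and $H^\zero=0$. Moreover $U_\pi H_aU_\pi^*=H_{\pi a}$.
\item[(P2)] There are $\rho>0$ and form cores $\Cs_a$ such that, for every $(c,b,\rho)$-admissible $\chi$ and all $\varphi\in\Cs_c$, $\psi\in\Cs_b$, one has $\chi\psi\in\Cs_c$, $P_b\chi\varphi\in\Cs_b$, $K_\chi\psi\in L^2$, and
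\begin{equation}\label{loc}
h_c(\varphi,\chi\psi)-h_b(P_b\chi\varphi,\psi)=\ip{\varphi}{K_\chi\psi}.
\end{equation}
\item[(P3)] $1(|x^a|\le R)(H^a+i)^{-1}$ is compact for all $a$ and $R$.
\end{enumerate}
We require the same of every subsystem, that is, with $X$ replaced by $X^b$ and only the partitions $a\le b$ retained. The verifications below apply to subsystems word for word.

The operators $H_a^\ve$ of Theorem \ref{t:conv} satisfy (P1)--(P3) with $\Lambda$ and $\rho$ independent of $\ve$. Indeed, take $\Cs_a=H^1(X)\cap\Hs_a$ and $\rho$ larger than the range. The potential terms in \eqref{loc} cancel, and what remains is the Leibniz rule. Property (P3) is Rellich's theorem.

\section{The limiting problem}\label{s:lim}

For $d=1$ the contact Hamiltonians are defined by the closed forms
\[
h_a(\psi)=\|\nabla\psi\|^2+\sum_{\sigma\le a}\alpha_\sigma\big\|\psi|_{X_\sigma}\big\|^2,\qquad\psi\in H^1(X)\cap\Hs_a,\quad\alpha_\sigma\in\R .
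\]
Properties (P1)--(P3) follow as in Section \ref{s:app}. In the rest of this section $d=2,3$.

Fix a set of interacting pairs; sums over pairs in this section run over this set. Each pair carries a real parameter $\alpha_\sigma^0$. For $d=3$ we also allow a three-body term. On $X_\sigma$, with $\sigma=\{i,j\}\le a$, we set
\[
\alpha^a_\sigma=\alpha_\sigma^0+\sum_k\beta_{\sigma k}(x_k-x_i).
\]
Here $k$ runs over the other particles of the cluster containing $\sigma$, and the $\beta_{\sigma k}\in L^2(\R^3)$ are real and compactly supported. They vanish in all the examples except \cite{BCFT23}.

Write $\delta_\sigma=\delta(x^\sigma)$ and $H^\infty=\bigcap_sH^s$. Let $\Cs_a$ be the space of all $\psi\in\Hs_a$ such that
\begin{equation}\label{core}
-\Delta\psi=A\psi+\sum_{\sigma\le a}\xi_\sigma\delta_\sigma,\qquad A\psi\in L^2(X),\quad\xi_\sigma\in H^\infty(X_\sigma).
\end{equation}
The $\xi_\sigma$ are the \emph{charges} of $\psi$. With $\Gs_\sigma\xi=(-\Delta+\lambda)^{-1}(\xi\delta_\sigma)$ and $\lambda>0$, condition \eqref{core} says that
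\[
\psi=\psi_0+\sum_{\sigma\le a}\Gs_\sigma\xi_\sigma,\qquad\psi_0\in H^2(X).
\]
Let $\gamma_E$ be Euler's constant, and set
\[
\begin{aligned}
g(y)&=-\frac{\log(|y|/2)+\gamma_E}{2\pi},& D(s)&=\frac{\log s}{4\pi}&&(d=2),\\
g(y)&=\frac1{4\pi|y|},& D(s)&=\frac{\sqrt s}{4\pi}&&(d=3).
\end{aligned}
\]
The regular part of $\psi$ on $X_\sigma$ and the contact form are
\begin{gather}
\psi^{\rm reg}_\sigma=\lim_{x^\sigma\to0}\big(\psi(x^\sigma,\cdot)-g(x^\sigma)\xi_\sigma\big),\label{reg}\\
h_a(\psi',\psi)=\ip{\psi'}{A\psi}+\sum_{\sigma\le a}\ip{\xi'_\sigma}{\alpha^a_\sigma\xi_\sigma-\psi_\sigma^{\rm reg}}.\label{form}
\end{gather}
The second term vanishes under the Bethe--Peierls condition $\psi^{\rm reg}_\sigma=\alpha^a_\sigma\xi_\sigma$. The next lemma, proved in Appendix \ref{a:form}, identifies \eqref{form} with the usual Ter-Martirosian--Skorniakov form \cite{DFT}.

\begin{lemma}\label{l:form}
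For $\psi\in\Cs_a$ the limit \eqref{reg} exists in $L^2(X_\sigma)$. The form $h_a$ is symmetric, and
\begin{equation}\label{tms}
h_a(\psi)+\lambda\|\psi\|^2=\|\nabla\psi_0\|^2+\lambda\|\psi_0\|^2+\Phi_\lambda(\xi),
\end{equation}
where
\[
\Phi_\lambda(\xi)=\sum_\sigma\ip{\xi_\sigma}{(\alpha^a_\sigma+D(-\Delta_\sigma+\lambda))\xi_\sigma}-\sum_{\sigma\ne\sigma'}\ip{\xi_\sigma}{(\Gs_{\sigma'}\xi_{\sigma'})|_{X_\sigma}}.
\]
\end{lemma}

For a set $I$ of particles, the same definitions on its internal configuration space $X^I$ give $\Cs^I$, $h^I$ and $\Phi^I_\lambda$. The \emph{stability condition} is that there exist $\lambda,c_0>0$ with
\begin{equation}\label{S}
\Phi^I_\lambda(\xi)\ge c_0\|\xi\|_{L^2}^2\quad\text{for every $I$ and all charges $\xi$ of vectors in }\Cs^I.\tag{S}
\end{equation}
By \eqref{tms} with $\psi_0=0$, it holds as soon as the forms $h^I$ remain bounded below when all $\alpha_\sigma^0$ are lowered by some positive amount. This is how it follows from \cite{CDFMT,MS17,MS18,BCFT23}. For $d=2$ it always holds for large $\lambda$, because the off-diagonal part of $\Phi_\lambda$ is bounded uniformly in $\lambda$ \cite{DFT,GH}.

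\begin{proposition}\label{p:close}
Under \eqref{S}, $h^I$ is bounded below and closable. The domain of its closure embeds continuously in $H^{1/4}(X^I)$.
\end{proposition}

\begin{proof}
By \eqref{tms} and \eqref{S}, the form norm controls $\|\psi_0\|_{H^1}$ and $\|\xi\|_{L^2}$. Since $\Gs_\sigma$ maps $L^2$ into $H^s$ for $s<2-d/2$, it controls $\|\psi\|_{H^{1/4}}$.

Let $\psi_n$ be a Cauchy sequence in the form norm with $\psi_n\to0$ in $L^2$. Its charges converge in $L^2$ to some $\xi$ with $\sum_\sigma\xi_\sigma\delta_\sigma\in H^{-1}$. Subspaces of codimension at least two have zero capacity, so $\xi=0$. By \eqref{form}, $h^I(\psi_n,\psi)\to0$ for every $\psi\in\Cs^I$. This implies closability.
\end{proof}

We define $H^I$ as the operator of the closed form, and set $H^a=\sum_{I\in a}H^I$, $H_a=-\Delta_a+H^a$ and $H=H_\one$. For $d=2$, for fermions with an impurity and for three bosons, these are the operators of the cited papers, since $\Cs^I$ is dense in the form domains given there. For two plus two fermions the closure is needed: the charge of a product of two dimers has a singularity $1/|y|$, and so is not locally in $H^{1/2}$.

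\begin{proposition}
The operators $H_a$ satisfy {\rm(P1)--(P3)}.
\end{proposition}

\begin{proof}
(P1) holds by definition, and (P3) follows from Proposition \ref{p:close}. We prove (P2) in three steps.

\emph{The form of $H_a$ is given by \eqref{form} on $\Cs_a$.} All derivatives of $\Gs_\sigma\xi_\sigma$ along $X_\sigma$ are in $L^2$. For $\sigma\le a$, the space $X_\sigma$ contains $X_a$, and it contains $X^I$ for every cluster $I\not\supset\sigma$. Hence, for $\psi\in\Cs_a$, we have $\Delta_a\psi\in L^2$ and
\[
-\Delta^I\psi=A^I\psi+\sum_{\sigma\subset I}\xi_\sigma\delta_\sigma,\qquad A^I\psi\in L^2,\qquad A=-\Delta_a+\sum_IA^I,
\]
where $\Delta^I$ is the Laplacian on $X^I$. For almost every value of the other variables, $\psi$ thus belongs to $\Cs^I$. Its regular parts are the restrictions of \eqref{reg}. Integrating the forms $h^I$ over the other variables and adding $\|\nabla_a\psi\|^2$ gives \eqref{form}.

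\emph{$\Cs_a$ is a form core.} The products $f\otimes\bigotimes_Iu_I$, with $f$ a Schwartz function on $X_a$ and $u_I\in\Cs^I$, span a form core. Each $u_I$ satisfies $\int_{|k|>s}|\hat u_I|^2\le C/s$ for $s\geq1$. For small $t>0$ write $u_I=u_I'+u_I''$, with $u_I'=e^{t\Delta^I}u_I\in H^\infty$. Then $\|u''_I\|^2\le Ct^{1/2}$, and the squared form norms of $u_I'$ and $u_I''$ are at most $Ct^{-1/2}$.

Expand the product. The terms with at most one factor $u_I''$ belong to $\Cs_a$. The other terms tend to zero in $L^2$ and stay bounded in the form norm, so they tend to zero weakly in the form domain. Hence the product lies in the closure of $\Cs_a$.

\emph{The identity \eqref{loc}.} Take $\rho>0$ so large that $\beta_{\sigma k}(x_k-x_i)=0$ when $|x^{\{i,k\}}|>\rho$. Let $\chi$ be $(c,b,\rho)$-admissible and $\psi\in\Cs_b$. On the tube $|x^\sigma|\le\rho$ the field $\nabla\chi$ is parallel to $X_\sigma$. Outside the tube $\nabla\Gs_\sigma\xi_\sigma$ is square integrable. So $K_\chi\psi\in L^2$, and $\chi\psi\in\Cs_c$ has charges $\chi\xi_\sigma$, with
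\[
A(\chi\psi)=\chi A\psi+K_\chi\psi,\qquad(\chi\psi)_\sigma^{\rm reg}=\chi\psi_\sigma^{\rm reg}\quad(\sigma\le c).
\]
In the same way $P_b\chi\varphi\in\Cs_b$ for $\varphi\in\Cs_c$. Moreover $\alpha^c_\sigma=\alpha^b_\sigma$ on $\supp\chi\cap X_\sigma$. Insert these formulae in \eqref{form}. The projection $P_b$ drops out by the symmetry of $\psi$, the boundary terms cancel, and \eqref{loc} remains.
\end{proof}

\section{Commutator identities}\label{s:comm}

From now on we use only (P1)--(P3). Constants depend on the operators only through $\Lambda$ and $\rho$, unless they come from a compactness argument. We write $\|\psi\|_b$ for the graph norm of $H_b$.

For $z=(x,t)\in X\times\R$ put $z_a=(x_a,t)$. We call a real function $F$ \emph{conic} if it is smooth for $z\ne0$, positively homogeneous of degree one, and if for some $\delta>0$ and all $b$
\[
F(z)=F(z_b)\quad\text{whenever }|x^b|<\delta|z| .
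\]
Its Hessian in $z$ is denoted by $F''$. The next lemma is a version of the constructions of Graf and Yafaev. It is proved in Appendix \ref{a:geo}.

\begin{lemma}\label{l:geo}
There is $C_0>1$ with the following properties.
\begin{enumerate}
\item[(a)] There are a smooth function $r$ and a smooth partition of unity $(q_a)$ on $X$, such that $r-|x|^2$ and the $q_a$ are bounded with all their derivatives. They take the same value at $x$ and at $x_b$ if $|x^b|<1$. Moreover
\[
r''\ge2\sum_aq_a\Pi_a ,
\]
and on $\supp q_a$ one has $|x^a|\le C_0$ and $|x^b|\ge1$ for all $b\not\le a$.

If $|x^\sigma|>C_0$ for all $\sigma\not\le c$, then $q_a(x)=0$ for $a\not\le c$, and $q_a(x)=q_a^c(x^c)$ for $a\le c$. Here $(q^c_a)$ is the partition of unity of the subsystem $X^c$.
\item[(b)] For every small $\kappa>0$ there is a partition of unity $(w_a)$, smooth for $z\neq0$ and homogeneous of degree zero, such that each $tw_a$ is conic. On $\supp w_a$ one has $|x^a|\le C_0\sqrt\kappa|z|$ and $|x^b|\ge\sqrt\kappa|z|$ for all $b\not\le a$.
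\item[(c)] For every conic $F$ there is a convex conic function $Y$ with $\pm F''\le Y''$.
\end{enumerate}
The functions $r$ and $Y$ are $\Sy$-invariant, and the families $(q_a)$, $(w_a)$ are $\Sy$-covariant.
\end{lemma}

We shall use the rescaled functions $r_R=R^2r(\cdot/R)$ and
\[
q_{a,R}=q_a(\cdot/R),\qquad j_{a,R}=q_{a,R}\Big(\sum_eq_{e,R}^2\Big)^{-1/2},\qquad\zeta_{a,R}=\sum_{e\le a}q_{e,R}.
\]
The last three are $(a\wedge b,b,\rho')$-admissible for all $b$ and all $\rho'<R$. Note that $\zeta_{a,R}=1$ where $|x^\sigma|>C_0R$ for all $\sigma\not\le a$.

\begin{lemma}\label{l:op}
Let $\rho_1=2C_0\rho$, and let $\chi$ be $(c,b,\rho_1)$-admissible. Then $\chi D(H_b)\subset D(H_c)$, and for $\psi\in D(H_b)$
\[
H_c\chi\psi=\chi H_b\psi+K_\chi\psi,\qquad\|K_\chi\psi\|\le C\big(\|\nabla\chi\|_\infty+\|\Delta\chi\|_\infty\big)\|\psi\|_b .
\]
\end{lemma}

\begin{proof}
Let $\psi\in\Cs_b$, and let $\theta$ be $(e,b,\rho)$-admissible. Since $\nabla\theta\cdot\nabla\psi\in L^2$, we may integrate by parts to get $\operatorname{Re}\ip{\theta\psi}{K_\theta\psi}=\|\,|\nabla\theta|\psi\|^2$. So \eqref{loc} gives
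\begin{equation}\label{ims}
h_e(\theta\psi)=\operatorname{Re}h_b(P_b\theta^2\psi,\psi)+\|\,|\nabla\theta|\psi\|^2 .
\end{equation}
Sum this over $\theta=j_a:=j_{a,2\rho}$, with $e=a\wedge b$. By (P1),
\[
\sum_a\|\nabla_{a\wedge b}(j_a\psi)\|^2\le h_b(\psi)+C\|\psi\|^2 .
\]
On $\supp j_a$ we have $|x^a|\le\rho_1$, so $\nabla\chi\in X_{a\wedge b}$ there. Therefore
\[
\nabla\chi\cdot\nabla\psi=\sum_aj_a\nabla\chi\cdot\nabla_{a\wedge b}(j_a\psi).
\]
This proves the bound on $K_\chi\psi$, even with the form norm on the right.

Next, a $(b,b,\rho)$-admissible $\theta$ acts boundedly on the form domain of $H_b$. To see this, normalize so that $|\theta|\le1/2$, and add \eqref{ims} for $\theta$ and for $\sqrt{1-\theta^2}$. Now $P_b\chi^2\psi=\theta\psi$, where $\theta$ is the $\Sy_b$-average of $\chi^2$. So \eqref{ims} shows that $\chi$ is bounded from the form domain of $H_b$ to that of $H_c$.

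Hence \eqref{loc} extends to all $\psi$ in the form domain. For $\psi\in D(H_b)$ it reads $h_c(\varphi,\chi\psi)=\ip\varphi{\chi H_b\psi+K_\chi\psi}$ for all $\varphi\in\Cs_c$, which is the claim.
\end{proof}

Fix $R_1=4C_0\rho_1$, $\chi_a=q_{a,R_1}$ and $\rho_2=2C_0R_1$. For $\psi\in D(H_b)$ define the \emph{tangential gradient}
\[
\tn\psi=\sum_a\nabla_{a\wedge b}(\chi_a\psi).
\]
By Lemma \ref{l:op} and (P1), $\|\Delta_{a\wedge b}(\chi_a\psi)\|\le C\|\psi\|_b$. Let $\Gamma\subset X$ be measurable, and let $\Gamma'$ be its neighborhood of radius one. Integrating by parts against a Lipschitz cutoff, we obtain
\begin{equation}\label{cacc}
\|1_\Gamma\tn\psi\|^2\le C\|1_{\Gamma'}\psi\|\,\|\psi\|_b .
\end{equation}

Call a vector field $w$ \emph{tangent} if $w(x)\in X_a$ whenever $|x^a|<\rho_2$. For such a field $w\cdot\nabla\psi=w\cdot\tn\psi$. Below, $\nabla\psi$ occurs only contracted with tangent fields, so it can always be read as $\tn\psi\in L^2$.

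Call a smooth real function $f$ \emph{flat} if its derivatives of positive order are bounded and $f(x)=f(x_a)$ whenever $|x^a|<\rho_2$. Then $\nabla f$ and the columns of $f''$ are tangent. We set $\gamma_f=iK_f=\nabla f\cdot p+p\cdot\nabla f$.

\begin{lemma}\label{l:comm}
Let $f$ be flat. Let either $c=b$, or $b=\one$ and $f=0$ on the tubes $|x^\sigma|\le\rho_2$ with $\sigma\not\le c$. Then, for $\varphi\in D(H_c)$ and $\psi\in D(H_b)$, one has $\ip\varphi{\gamma_f\psi}=\ip{\gamma_f\varphi}\psi$ and
\begin{equation}\label{comm}
i\big(\ip{H_c\varphi}{\gamma_f\psi}-\ip{\gamma_f\varphi}{H_b\psi}\big)=4\ip{\nabla\varphi}{f''\nabla\psi}-\ip\varphi{(\Delta^2f)\psi}.
\end{equation}
\end{lemma}

\begin{proof}
In the second case, $\zeta=\zeta_{c,2\rho_1}$ equals one near $\supp f$. By Lemma \ref{l:op} we may replace $\psi$ by $\zeta\psi\in D(H_c)$. So we can assume $c=b$.

Fix $a$, and put $e=a\wedge b$, $\psi_a=\chi_a\psi$ and $\varphi_a=\zeta_{a,2\rho_1}\varphi$. Both vectors belong to $D(H_e)$. Near $\supp\chi_a$ we have $\varphi_a=\varphi$, $H_e\varphi_a=H_b\varphi$ and $f=f_a$, where $f_a(x)=f(x_a)$.

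The function $f_a$ depends only on $x_e$, so $\gamma_{f_a}$ commutes with $H^e$. Hence both identities hold for $f_a$, $\varphi_a$, $\psi_a$ and $H_e=-\Delta_e+H^e$. Indeed, on products of Schwartz functions with vectors of $D(H^e)$ they are the identities for the free Laplacian, and they extend by continuity.

The vectors $\psi_a$ and $H_e\psi_a=\chi_aH_b\psi+K_{\chi_a}\psi$ are supported in $\supp\chi_a$. We may therefore replace $f_a$, $\varphi_a$, $H_e\varphi_a$ by $f$, $\varphi$, $H_b\varphi$. It remains to sum over $a$, using $\sum_a\chi_a=1$ and $\sum_aK_{\chi_a}=0$.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

We argue by induction over the subsystems $X^b$, the case $b=\zero$ being trivial, and we write the inductive step for $b=\one$. We treat $t\to+\infty$; negative times are handled in the same way.

\subsection{Propagation estimates}
We say that a conic function $F$ is \emph{of type $a$} if it is $\Sy_a$-invariant and, for some $\delta>0$, vanishes on the cones $|x^\sigma|<\delta|z|$ with $\sigma\not\le a$. Set
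\[
M_F(t)=\partial_tF+\gamma_{F(\cdot,t)},\qquad\mathsf V=(2p,1).
\]
For $t\ge t_0(F)$ the function $F(\cdot,t)$ is flat. Its derivatives of order $k\ge1$ in $z$ are $O(t^{1-k})$, uniformly in $x$. In particular $\|M_F(t)\psi\|\le C\|\psi\|_b$.

Let either $(c,b)=(a,\one)$ with $F$ of type $a$, or $c=b$ with $F$ of type $\one$. Let $\varphi\in D(H_c)$ and $\psi\in D(H_b)$, and write $\varphi_t=e^{-itH_c}\varphi$, $\psi_t=e^{-itH_b}\psi$. Apply Lemma \ref{l:comm} to $F$ and Lemma \ref{l:op} to $\partial_tF$. This gives
\begin{equation}\label{small}
\big|\ip{H_c\varphi}{M_F\psi}-\ip{M_F\varphi}{H_b\psi}\big|\le Ct^{-1}\|\varphi\|_c\|\psi\|_b .
\end{equation}
Since $\partial_tM_F=\partial_t^2F+\gamma_{\partial_tF}$, it also gives
\begin{equation}\label{heis}
\frac d{dt}\ip{\varphi_t}{M_F\psi_t}=\ip{\mathsf V\varphi_t}{F''\mathsf V\psi_t}-\ip{\varphi_t}{(\Delta^2F)\psi_t}.
\end{equation}
The differentiation is legitimate, because the orbits are $C^1$ in $L^2$ and continuous in the graph norm, and $M_F$ is symmetric.

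Given $F$ of type $a$, take $Y$ from Lemma \ref{l:geo}(c). For $\psi\in D(H_b)$, with $b$ arbitrary, put
\[
\mathcal I_s(\psi)=\int_s^\infty\ip{\mathsf V\psi_t}{Y''\mathsf V\psi_t}\,dt .
\]
The integrand is nonnegative, and $\Delta^2Y=O(t^{-3})$. So \eqref{heis} for $Y$ gives, for large $s$,
\begin{equation}\label{prop}
\mathcal I_s(\psi)=\Big[\ip{\psi_t}{M_Y\psi_t}\Big]_{t=s}^{t=\infty}+O(s^{-2})\|\psi\|^2\le C\|\psi\|_b^2 .
\end{equation}
By \eqref{heis} for $F$ and the Cauchy--Schwarz inequality, for $\varphi\in D(H_a)$, $\psi\in D(H)$ and $s'>s$,
\begin{equation}\label{cauchy}
\Big|\Big[\ip{\varphi_t}{M_F\psi_t}\Big]_{t=s}^{t=s'}\Big|\le\mathcal I_s(\varphi)^{1/2}\,\mathcal I_s(\psi)^{1/2}+Cs^{-2}\|\varphi\|\|\psi\| .
\end{equation}

\begin{proposition}\label{p:DS}
Let $F$ be of type $a$, $\psi\in D(H^2)$ and $\varphi\in D(H_a^2)$. Then the vectors
\[
e^{itH_a}M_F(t)e^{-itH}\psi\qquad\text{and}\qquad e^{itH}PM_F(t)e^{-itH_a}\varphi
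\]
converge in norm as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $W(t)=e^{itH_a}M_F(t)e^{-itH}$ and $\psi'=(H+i)\psi\in D(H)$. Use \eqref{cauchy} and \eqref{prop} with test vectors $(H_a-i)^{-1}u$, $\|u\|\le1$. They show that $(H_a+i)^{-1}W(t)\psi'$ is a Cauchy family in norm. By \eqref{small} it differs from $W(t)\psi$ by $O(1/t)$. For the second limit, exchange the roles of $H$ and $H_a$.
\end{proof}

\subsection{States of zero velocity}
Call $\psi\in\Hs$ \emph{slow} if $\|1(|x|>\eta t)e^{-itH}\psi\|\to0$ as $t\to\infty$, for every $\eta>0$. The slow vectors form a closed subspace which is invariant under $e^{-isH}$ and contains $\Hs_{pp}$. For $R\ge\rho_2$ define
\[
Q_R(\psi)=\sum_a\int q_{a,R}\,|\nabla_a\psi|^2\,dx .
\]
The vectors of $X_a$ are tangent on $\supp q_{a,R}$, so $Q_R$ is bounded on $D(H)$.

\begin{lemma}\label{l:vir}
If $\psi\in D(H)$ is slow, then
\[
\limsup_{T\to\infty}\frac1T\int_0^TQ_R(\psi_t)\,dt\le CR^{-2}\|\psi\|^2,
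\]
with $C$ independent of $R$.
\end{lemma}

\begin{proof}
Let $\mu$ be smooth, with $\mu(s)=s$ for $s\le1$ and $\mu$ constant for $s\ge2$. The function $f_T=T^2\mu(r_R/T^2)$ is flat. For large $T$ it equals $r_R$ on $|x|\le T/2$. Its derivatives of order two to four are bounded uniformly in $T$, and $|\nabla f_T|\le C_R\min\{1+|x|,T\}$.

Since $\psi$ is slow, $\sup_{0\le t\le T}\|1(|x|>\eta T)\psi_t\|\to0$ for each $\eta>0$. By \eqref{cacc} the same holds for $\tn\psi_t$. Hence, uniformly for $0\le t\le T$,
\[
\ip{\psi_t}{\gamma_{f_T}\psi_t}=2\operatorname{Re}\ip{\psi_t}{\nabla f_T\cdot p\,\psi_t}=o(T).
\]
On the other hand, \eqref{comm}, Lemma \ref{l:geo}(a) and $|\Delta^2r_R|\le CR^{-2}$ give
\[
\frac d{dt}\ip{\psi_t}{\gamma_{f_T}\psi_t}\ge8Q_R(\psi_t)-CR^{-2}\|\psi\|^2-o(1).
\]
Integrating over $[0,T]$ proves the lemma.
\end{proof}

The next lemma is the Mourre estimate.

\begin{lemma}\label{l:mourre}
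Let $\psi_n\in D(H)$ be normalized, with $\psi_n\rightharpoonup0$ and $(H-E)\psi_n\to0$. Then $\liminf_nQ_R(\psi_n)\ge\dist(E,\Ts)$ for every $R\ge\rho_2$.
\end{lemma}

\begin{proof}
Write $\tau=\dist(E,\Ts)$. Let $c\ne\one$ and $\eta>0$, and let $Q^c_R$ be the form of the subsystem $X^c$. We claim that there is $B$ such that
\begin{equation}\label{fibre}
|k|^2\|u\|^2+Q_R^c(u)\ge(\tau-\eta)\|u\|^2-B\|(H^c+|k|^2-E)u\|^2
\end{equation}
for all $k\in X_c$ and $u\in D(H^c)$.

Otherwise there are $k_n$ and normalized $u_n$ with
\[
|k_n|^2+Q^c_R(u_n)<\tau-\eta,\qquad(H^c+|k_n|^2-E)u_n\to0 .
\]
We may assume $|k_n|^2\to\nu$, so that $\nu\le\tau-\eta$. Then $E-\nu\notin\Ts$, and so $E-\nu$ is not an eigenvalue of $H^c$. Hence $u_n\rightharpoonup0$, which is absurd if $c=\zero$. If $c\neq\zero$, the thresholds of $H^c$ belong to $\Ts$, and the induction hypothesis gives $\liminf Q_R^c(u_n)\ge\tau-\nu$. This is again a contradiction, and \eqref{fibre} follows.

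By (P3), $\psi_n\to0$ locally in $L^2$. Choose $L_n\to\infty$ so slowly that $j_{\one,L_n}\psi_n\to0$, and put $\psi_{n,c}=j_{c,L_n}\psi_n$. By Lemma \ref{l:op}, $(H_c-E)\psi_{n,c}\to0$. Since $\sum_cj_{c,L_n}^2=1$,
\[
Q_R(\psi_n)=\sum_cQ_R(\psi_{n,c})+O(L_n^{-2}).
\]
When $L_n>C_0R$, the last part of Lemma \ref{l:geo}(a) gives
\[
Q_R(\psi_{n,c})=\int_{X_c}\Big(|k|^2\|\hat\psi_{n,c}(k)\|^2+Q^c_R(\hat\psi_{n,c}(k))\Big)dk,
\]
where the hat is the Fourier transform in $x_c$. By \eqref{fibre}, for $c\ne\one$ this is at least $(\tau-\eta)\|\psi_{n,c}\|^2-o(1)$. Sum over $c$ and let $\eta\to0$.
\end{proof}

\begin{proposition}\label{p:slow}
Statement {\rm(iii)} of Theorem \ref{t:main} holds, and every slow vector belongs to $\Hs_{pp}$.
\end{proposition}

\begin{proof}
For $a\neq\one$, the eigenvalues and thresholds of $H^a$ form a closed countable set, by induction. So $\Ts$ is closed and countable. Let $\psi_n$ be an infinite orthonormal sequence of eigenvectors of $H$, with eigenvalues tending to $E$. Lemma \ref{l:vir} gives $Q_R(\psi_n)\le CR^{-2}$. By Lemma \ref{l:mourre}, $\dist(E,\Ts)\le CR^{-2}$ for all $R\ge\rho_2$. Hence $E\in\Ts$, which proves (iii).

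Suppose that there is a nonzero slow vector orthogonal to $\Hs_{pp}$. Its spectral measure is continuous, so the support contains a point $E$ which is neither a threshold nor an eigenvalue. The slow subspace reduces $H$. It therefore contains unit vectors $\psi_n$ with spectral support in $[E-1/n,E+1/n]$.

Fix $R$. By Lemma \ref{l:vir} there are times $t_n$ such that $\varphi_n=e^{-it_nH}\psi_n$ satisfies $Q_R(\varphi_n)\le CR^{-2}+1/n$. We have $(H-E)\varphi_n\to0$, and $\varphi_n\rightharpoonup0$ because $E$ is not an eigenvalue. Lemma \ref{l:mourre} gives $\dist(E,\Ts)\le CR^{-2}$, which is false for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\emph{Existence.} Let $a\ne\one$. It suffices to consider $u=f\otimes v$, where $v$ is an eigenvector of $H^a$ and
\begin{equation}\label{dense}
\hat f\in C_c^\infty\Big(X_a\setminus\bigcup_{\sigma\not\le a}X_\sigma\Big).
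\end{equation}
Up to a phase, $u_t=e^{-itH_a}u$ equals $f_t\otimes v$, with $f_t=e^{it\Delta_a}f$. So the norm of $u_t$ outside any neighborhood of $2\supp\hat f$, in the variable $x/t$, tends to zero.

The function $F=t\sum_{e\le a}w_e$ is of type $a$. It equals $t$ where $|x^\sigma|>C_0\sqrt\kappa|z|$ for all $\sigma\not\le a$. For small $\kappa$ this region contains such a neighborhood. By \eqref{cacc},
\begin{equation}\label{Mone}
(M_F(t)-1)u_t\to0 .
\end{equation}
Thus $\Omega_a^+u$ exists, by Proposition \ref{p:DS}.

The sets in \eqref{dense} are disjoint for different $a$, so the corresponding evolutions are asymptotically orthogonal. For $(u_a)\in\Ks$ the sum $\sum_ae^{-itH_a}u_a$ already belongs to $\Hs$. Hence $\Omega^+$ is an isometry on $\Ks$, which proves (i).

The range of $\Omega^+$ contains that of each $\Omega_a^+$. Indeed, for $u\in\Ks_a$ we have $Pe^{-itH_a}u=\sum_be^{-itH_b}u_b$, with $u_b=|\Sy|^{-1}\sum_{\pi a=b}U_\pi u$. By the intertwining relations, $\Ran\Omega^+$ reduces $H$ and lies in its absolutely continuous subspace.

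\emph{Completeness.} Let $\psi\in D(H^2)$ be orthogonal to $\Ran\Omega^+$. Such vectors are dense in $(\Ran\Omega^+)^\perp$, so it suffices to show that $\psi\in\Hs_{pp}$.

Fix a small $\kappa$, and let $F_a=tw_a$, which is of type $a$. Since $\sum_aF_a=t$, we have $\sum_aM_{F_a}=1$, and so
\begin{equation}\label{split}
\|\psi\|^2=\sum_a\ip{\psi_t}{M_{F_a}\psi_t}.
\end{equation}
By Proposition \ref{p:DS}, $M_{F_a}\psi_t=e^{-itH_a}\varphi_a+o(1)$ for some $\varphi_a\in\Hs_a$.

Let $a\ne\one$. Approximate $\varphi_a$ by finite sums of products in $L^2(X_a)\otimes\Hs^a$, and apply the induction hypothesis to $H^a$. Up to an arbitrarily small error, for large $t$,
\[
e^{-itH_a}\varphi_a\approx\sum_{c\le a}e^{-itH_c}u_c,\qquad u_c\in\Ks_c .
\]
Now $\ip{\psi_t}{e^{-itH_c}u_c}\to\ip\psi{\Omega_c^+u_c}=0$. So all the terms of \eqref{split} with $a\neq\one$ tend to zero.

By Lemma \ref{l:op}, the remaining term is the time derivative of $t\ip{\psi_t}{w_\one\psi_t}$. Hence $\ip{\psi_t}{w_\one\psi_t}\to\|\psi\|^2$. The function $w_\one$ takes values in $[0,1]$ and is supported in $|x|\le C_0\sqrt\kappa|z|$. Since $\kappa$ is arbitrarily small, $\psi$ is slow. By Proposition \ref{p:slow}, $\psi\in\Hs_{pp}$. This proves (ii) and completes the induction. \qed

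\begin{remark}
Let $d=3$ and let all $\alpha^a_\sigma$ vanish, which is the case of infinite scattering length. The operators $H^I$ are then homogeneous under dilations, so they have no nonzero eigenvalues. By scaling, \eqref{S} gives $\Phi_\lambda(\xi)\ge c\sqrt\lambda\|\xi\|^2$ for all $\lambda>0$. Letting $\lambda\to0$ in \eqref{tms}, we see that a vector in the kernel has zero charges and zero gradient, so it vanishes. Hence a stable unitary Fermi system has only the free channel, and its wave operators are unitary equivalences between $H$ and the free Hamiltonian.
\end{remark}

\subsection{Proof of Theorem \ref{t:conv}}
The preceding results apply to $H^\ve$, by Section \ref{s:app}, and the constants in \eqref{cacc}, \eqref{prop} and \eqref{cauchy} do not depend on $\ve$. We work along a sequence $\ve\to0$, and we let $\ve=0$ denote the contact problem.

Let $E^\ve$ be the eigenvalue of $v^\ve$, and fix $\lambda>\Lambda$. Strong resolvent convergence gives
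\[
(E^\ve+\lambda)^{-1}v^\ve\to(H^a+\lambda)^{-1}v\ne0 .
\]
So $E^\ve$ converges to some $E$, and $H^av=Ev$. The wave operators are contractions, so we may assume \eqref{dense}. Put $u^\ve=f\otimes v^\ve$. Take $F$ as in \eqref{Mone}, and take $Y$ from Lemma \ref{l:geo}(c). The vectors $v^\ve$ form a compact set, so \eqref{Mone} holds uniformly in $\ve$.

We claim that $\mathcal I_s(u^\ve)\to0$ as $s\to\infty$, uniformly in $\ve$. There is $\delta>0$ such that $Y(z)=Y(z_a)$ for $|x^a|<\delta t$. Let $M'(t)$ be the operator on $L^2(X_a)$ built from $Y(x_a,t)$ in the same way as $M_Y$. Then
\[
\ip{u^\ve_t}{M_Yu_t^\ve}=\ip{f_t}{M'f_t}+O\big(\|1(|x^a|\ge\delta t)v^\ve\|\big).
\]
The error tends to zero uniformly in $\ve$. The first term on the right does not depend on $\ve$, and it has a limit because the left side does. The claim now follows from the identity in \eqref{prop}.

Use \eqref{cauchy} with $s'\to\infty$ and test vectors $(H^\ve+\lambda)^{-1}\psi$, $\|\psi\|\le1$. Together with \eqref{Mone} it gives
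\[
\lim_{s\to\infty}\ \sup_\ve\big\|(H^\ve+\lambda)^{-1}\big(\Omega_a^{+,\ve}u^\ve-e^{isH^\ve}Pu_s^\ve\big)\big\|=0 .
\]
For fixed $s$, the vector $(H^\ve+\lambda)^{-1}e^{isH^\ve}Pu^\ve_s$ converges as $\ve\to0$ to the one with $\ve=0$. Therefore
\[
(H^\ve+\lambda)^{-1}\Omega_a^{+,\ve}u^\ve\to(H+\lambda)^{-1}\Omega_a^+u^0 .
\]
By the intertwining relation, the left side is $\Omega_a^{+,\ve}\big((-\Delta_a+E^\ve+\lambda)^{-1}f\otimes v^\ve\big)$. Replacing $f$ by $(-\Delta_a+E+\lambda)f$ and using $E^\ve\to E$, we obtain \eqref{conv}.

For the last statement, \eqref{conv} shows that each channel component of $S^\ve u^\ve$ converges weakly to that of $Su^0$. The squared norms of all the components of $S^\ve u^\ve$ add up to $\|f\|^2$. By Theorem \ref{t:main}, the same is true of the components of $Su^0$. By weak lower semicontinuity, the norm of each component must converge, and the norm carried by the other channels must tend to zero. \qed

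\appendix

\section{The functions of Graf and Yafaev}\label{a:geo}

We prove Lemma \ref{l:geo}. Choose $M\ge1$ such that $|y^{a\vee b}|^2\le M(|y^a|^2+|y^b|^2)$ for all $a$, $b$ and $y\in X$. Put $B=6M+2$, $n_a=\dim X^a$, $n=\dim X$ and $C_0^2=2B^n$. Let $\theta_a=B^{n_a}\vartheta_a$, where the $\vartheta_a$ are independent random variables with a common smooth density supported in $(1,2)$.

Let $\ell:[0,\infty)\to[0,\infty]$ satisfy $\ell(s)\ge s$ for all $s$, and $\ell(s)\le2s$ for $s\le B^{n+1}$. We claim that
\begin{equation}\label{win}
\text{if $a$ maximizes }\theta_c-\ell(|y^c|^2)\text{ over $c$, then }|y^a|\le C_0\text{ and }|y^b|\ge1\text{ for all }b\not\le a .
\end{equation}
Comparison with $c=\zero$ gives $|y^a|^2\le2B^{n_a}$. If $b\not\le a$, then $c=a\vee b$ has $n_c>n_a$, and so
\[
\ell(|y^c|^2)\ge\theta_c-\theta_a\ge(B-2)B^{n_a}.
\]
Hence $|y^c|^2\ge3MB^{n_a}$, and $|y^b|^2\ge|y^c|^2/M-|y^a|^2\ge1$. This proves \eqref{win}.

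\emph{(a)} Define
\[
r(x)=\mathbb E\max_a\big(|x_a|^2+\theta_a\big),
\]
and let $q_a(x)$ be the probability that the maximum is attained at $a$. Since $|x_a|^2=|x|^2-|x^a|^2$, the support properties follow from \eqref{win} with $\ell(s)=s$. If $|x^b|<1$, only partitions $a\ge b$ compete, and for these $x_a$ depends only on $x_b$. If $|x^\sigma|>C_0$ for all $\sigma\not\le c$, only partitions $a\le c$ compete, and for these $x^a$ depends only on $x^c$.

The function $\Psi(s)=\mathbb E\max_a(s_a+\theta_a)$ is smooth and convex, and its derivatives of positive order are bounded. We have
\[
r=\Psi\big((|x_a|^2)_a\big)=|x|^2+\Psi\big((-|x^a|^2)_a\big),
\]
and $\partial_a\Psi=q_a$ at these points. The first expression and the chain rule give $r''\ge2\sum_aq_a\Pi_a$. In the second, every derivative of $\Psi$ involving $s_a$ vanishes for $|x^a|>C_0$. This gives the bounds on the derivatives.

\emph{(b)} For $0<\kappa\le B^{-n-1}/2$ define
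\[
Y_\kappa(z)=\mathbb E\max_ae^{\kappa\theta_a/2}|z_a|,
\]
and let $w_a(z)$ be the probability that the maximum is attained at $a$. The maximizer is that of \eqref{win}, with $y=x/(\sqrt\kappa|z|)$ and $\ell(s)=-\kappa^{-1}\log(1-\kappa s)$; we set $\ell(s)=\infty$ for $s\geq1/\kappa$. This gives the support properties. As in (a), it also shows that $Y_\kappa$ and $w_a$ take the same value at $z$ and at $z_b$ if $|x^b|<\sqrt\kappa|z|$. Averaging over $\theta$ makes them smooth functions of the numbers $|z_a|>0$, and a partition with $z_a$ close to zero does not compete. Hence they are smooth for $z\ne0$.

\emph{(c)} The function $Y_\kappa$ is a convex function of the numbers $|z_a|$, and its partial derivative with respect to $|z_a|$ is at least $w_a$. Therefore
\[
Y_\kappa''\ge\sum_aw_a\,(|z_a|)''.
\]
Let $F$ be conic with constant $\delta$, and take $\kappa$ with $C_0\sqrt\kappa<\delta$. Near $\supp w_a$ we have $F(z)=F(z_a)$. By homogeneity, $F''(z)$ annihilates $z_a$ as well as $X^a$, and its norm is at most $C/|z_a|$. This means that $\pm F''\le C(|z_a|)''$ on $\supp w_a$. Multiply by $w_a$, sum over $a$, and take $Y=CY_\kappa$.

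Finally, the law of $(\theta_a)$ is invariant under $\Sy$, which gives the symmetry statements. \qed

\section{Formulae for the contact form}\label{a:form}

We prove Lemma \ref{l:form} by considering the terms of $\psi=\psi_0+\sum_{\sigma'}\Gs_{\sigma'}\xi_{\sigma'}$ near $X_\sigma$.

Since $d\le3$, the function $\psi_0\in H^2$ is continuous in $x^\sigma$ with values in $L^2(X_\sigma)$.

After a Fourier transform along $X_\sigma$, the operator $\Gs_\sigma$ multiplies $\hat\xi_\sigma(k)$ by the Green function of $-\Delta+s$ in $\R^d$, with $s=|k|^2+\lambda$. This function equals $g(x^\sigma)-D(s)+o(1)$ as $x^\sigma\to0$, with a remainder polynomially bounded in $s$. Since $\xi_\sigma\in H^\infty$, dominated convergence applies.

If $\sigma'\ne\sigma$, then $X^\sigma\cap X^{\sigma'}=\{0\}$. So $X_\sigma$ has a complement $Z$ contained in $X_{\sigma'}$. All derivatives of $\Gs_{\sigma'}\xi_{\sigma'}$ along $Z$ are in $L^2$, so this function is continuous on $Z$ with values in $L^2(X_\sigma)$. Translations along $X_\sigma$ are strongly continuous. Hence it is also continuous in $x^\sigma$ with values in $L^2(X_\sigma)$.

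The limit \eqref{reg} therefore exists, and
\[
\psi_\sigma^{\rm reg}=\psi_0|_{X_\sigma}-D(-\Delta_\sigma+\lambda)\xi_\sigma+\sum_{\sigma'\ne\sigma}(\Gs_{\sigma'}\xi_{\sigma'})|_{X_\sigma}.
\]
On the other hand, $(A+\lambda)\psi=(-\Delta+\lambda)\psi_0$, so that
\[
\ip\psi{(A+\lambda)\psi}=\|\nabla\psi_0\|^2+\lambda\|\psi_0\|^2+\sum_\sigma\ip{\xi_\sigma}{\psi_0|_{X_\sigma}}.
\]
Inserting these two formulae in \eqref{form}, the traces of $\psi_0$ cancel and we obtain \eqref{tms}. The right side of \eqref{tms} is real, because the free resolvent is symmetric. Hence $h_a$ is symmetric. \qed

\end{document}
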